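\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Jordan blocks over the $p$-adic integers]{Decomposing integral
tensor products:\\ Jordan blocks over the $p$-adic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jordan form of a tensor product of Jordan blocks is known over
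every field. Over the ring $\Z_p$, which connects characteristic~$0$
with characteristic~$p$, such a product need not have a Jordan form.
We decompose it into indecomposables, for every prime~$p$ and any
number of factors. The summands that occur are indexed by the finitely
supported sequences of nonnegative integers. They form a basis of a
polynomial ring in Green's generators, and we give this basis
explicitly in terms of tilting characters of~$\SL_2$. Each summand
reduces modulo~$p$ to Jordan blocks of a single size. Finally, for two
factors we describe the summands as the orbits of a group generated by
explicit reflections.
\end{abstract}

\maketitle
\centerline{AMS Subject Classification (2020): 15A69, 15A21, 20C11, 20G05}

\section{Introduction}

We fix a prime $p$, and write $\Z_p$ for the ring of $p$-adic integers
and $J_r$ for the $r\times r$ Jordan block with eigenvalue~$1$. Over a
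field, $J_r\otimes J_s$ is similar to a direct sum of Jordan blocks. In
characteristic~$0$ their sizes are $r+s-1,r+s-3,\dots,|r-s|+1$. In
characteristic~$p$ they form the `Jordan partition' $\lambda(r,s,p)$
studied by Glasby, Praeger and Xia~\cite{GPX}. Both partitions are
invariants of one object, the conjugacy class of $J_r\otimes J_s$
over~$\Z_p$. This class need not contain a matrix in Jordan form, and
the two partitions do not determine it. For example, $J_3\otimes J_3$
and $(J_2\otimes J_4)\oplus J_1$ both have type $(5,3,1)$ over~$\Q_2$
and type $(4,4,1)$ over~$\F_2$, but they are not conjugate over~$\Z_2$.
In this paper we determine the $\Z_p$-conjugacy class of every product
$J_{r_1}\otimes\cdots\otimes J_{r_d}$. This covers all invertible
Jordan blocks, as the block with eigenvalue $\alpha\in\Z_p^\times$ is
conjugate to $\alpha J_r$.

We use the language of representation rings. A \emph{lattice} is a free
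$\Z_p$-module of finite rank with an automorphism~$g$. Lattices satisfy
the Krull--Schmidt theorem because $\Z_p$ is complete. Hence the
isomorphism classes of indecomposable lattices form a $\Z$-basis of a
ring whose operations come from $\oplus$ and~$\otimes$. We use the same
symbol for a lattice and its class. Let $L_r$ be the lattice on which
$g$ acts as~$J_r$, put $L_0=0$, and put $V_r=L_r/pL_r$. The
indecomposable summands of all the products
$L_{r_1}\otimes\cdots\otimes L_{r_d}$ span a subring, which we
call~$\cR$. Reduction modulo~$p$ maps $\cR$ onto the modular Green
ring, whose basis is $V_1,V_2,\dots$.

The modular problem has been solved in several ways since the work of
Green~\cite{Green} and Srinivasan~\cite{Srinivasan}. There are
recursions on base-$p$ digits~\cite{Norman,Renaud}, algorithms using
binomial matrices~\cite{II,McFall}, and a formula of Han in terms of
taxicab distance~\cite{Han,Monsky}. The last belongs to Hilbert--Kunz
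theory, where the Green ring is a standard tool~\cite{HM,Meng}. General
properties of $\lambda(r,s,p)$, including two conjectures of McFall,
are proved in~\cite{GPX}. Over the integers, attention has gone to
numerical invariants of the same operators, namely
determinants~\cite{Proctor} and cokernels
\cite{Kuperberg,Liu}, \cite[Problem~5]{Propp}. The powers of $L_2$ come
from tilting modules for $\SL_2$, so they can be decomposed
using~\cite{Donkin}. We know of no earlier description of the summands
of a general product, even with two factors.

Our starting point is the following result, which shows that the
differences $V_{q+1}-V_{q-1}$ generate the modular Green ring. See
\cite{AF} for the resulting presentation.

\begin{proposition}\label{green}\textup{\cite[Theorem~3]{Green}}
If $q$ is a power of $p$, then
\[
(V_{q+1}-V_{q-1})V_r=
\begin{cases}
V_{r+q}-V_{q-r}&\text{if $1\leq r\leq q$,}\\
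V_{r+q}+V_{r-q}&\text{if $q<r\leq(p-1)q$,}\\
V_{r-q}+2V_{pq}-V_{2pq-q-r}&\text{if $(p-1)q<r\leq pq$.}
\end{cases}
\]
\end{proposition}

The ring $\cR$ contains many indecomposables other than the~$L_r$.
Nevertheless the same differences generate it, and the first two
formulas survive. The third formula fails, and no relation takes its
place. To state this, put
\[
\chi_n=L_{p^n+1}-L_{p^n-1}\qquad\text{for $n\geq0$.}
\]
For $j\in\Z$, let $[j]$ and $\{j\}$ be the integer polynomials in one
variable defined by
\[
[j](z+z^{-1})=\frac{z^j-z^{-j}}{z-z^{-1}},\qquad
\{j\}(z+z^{-1})=z^j+z^{-j}.
\]

\begin{theorem}\label{ring}
The elements $\chi_0,\chi_1,\dots$ are algebraically independent, and
$\cR=\Z[\chi_0,\chi_1,\dots]$. If $q=p^n$, $0\leq a<p$ and
$0\leq b\leq q$, then
\begin{equation}\label{rec}
L_{aq+b}=[a+1](\chi_n)\,L_b+[a](\chi_n)\,L_{q-b}.
\end{equation}
\end{theorem}

Our main result says which polynomials are the indecomposable lattices.

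\begin{notation}[The basis]\label{notn}
Define polynomials $\tau_j$ in one variable by
\begin{align*}
\tau_j&=[j+1]&&\text{for $0\leq j<p$,}\\
\tau_{p-1+c}&=[p]\{c\}&&\text{for $0<c<p$,}\\
\tau_{p-1+c+pa}&=\tau_{p-1+c}\cdot\tau_a(\{p\})
 &&\text{for $0\leq c<p$ and $a\geq0$.}
\end{align*}
Put $\alpha_j=[j+1]$ and $\beta_j=[j]$ for $0\leq j<p$. If $j=p+pa+c$
with $a\geq0$ and $0\leq c<p$, put
\[
\alpha_j=[p]\{c+1\}\,\tau_a(\{p\}),\qquad
\beta_j=[p]\{c\}\,\tau_a(\{p\}).
\]
For $m=(m_0,\dots,m_{n-1})\in\N^n$, where $\N=\{0,1,\dots\}$, define
$B_m$ and $B_m^*$ in $\Z[\chi_0,\dots,\chi_{n-1}]$ as follows. For the
empty sequence they are $1$ and~$0$. On appending an entry $j$ to
$m\in\N^n$ we obtain
\begin{align*}
B_{m,j}&=\begin{cases}
\tau_j(\chi_n)B_m&\text{if $B_m^*=0$,}\\
\alpha_j(\chi_n)B_m+\beta_j(\chi_n)B_m^*&\text{if $B_m^*\neq0$,}
\end{cases}\\
B_{m,j}^*&=\begin{cases}
[p-1-j](\chi_n)B_m+[p-j](\chi_n)B_m^*&\text{if $j<p$,}\\
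0&\text{if $j\geq p$.}
\end{cases}
\end{align*}
Since $B_{m,0}=B_m$, this defines $B_m$ for every finitely supported
sequence $m=(m_0,m_1,\dots)$ in~$\N$.
\end{notation}

\begin{theorem}\label{main}
For each finitely supported sequence $m$ there is an indecomposable
lattice $Y(m)$ whose class is~$B_m$. These lattices are pairwise
nonisomorphic, and they are precisely the indecomposable summands of
tensor products of Jordan blocks over~$\Z_p$. The $B_m$ form a basis of
$\Z[\chi_0,\chi_1,\dots]$, and the multiplicity of $Y(m)$ in
$L_{r_1}\otimes\cdots\otimes L_{r_d}$ is the coefficient of $B_m$ in
the product of the polynomials given by~\eqref{rec}.
\end{theorem}

The leading monomial of $B_m$ is $\prod_k\chi_k^{m_k}$, so the
coefficients are found by repeated subtraction. The Jordan forms of the
summands in both characteristics can then be read off.

\begin{theorem}\label{forms}
Given a finitely supported sequence $m$, let $\kappa\geq0$ be the
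largest integer with $B^*_{(m_0,\dots,m_{\kappa-1})}=0$, and put
$\mu=p^\kappa+\sum_{k\geq\kappa}m_kp^k$.
\begin{itemize}
\item[(a)] The reduction $Y(m)/pY(m)$ is a direct sum of copies
of~$V_\mu$. If $p\nmid\mu$, then $Y(m)\cong L_\mu$.
\item[(b)] The multiplicity of $J_t$ in $\Q_p\otimes Y(m)$ is the
coefficient of $z^t$ in $(z-z^{-1})B_m$, where each $\chi_k$ is
replaced by $z^{p^k}+z^{-p^k}$.
\end{itemize}
\end{theorem}

For two factors there is a description with no recursion. By the
\emph{sizes} of a lattice we mean the sizes of its Jordan blocks
over~$\Q_p$.

\begin{theorem}\label{two}
Let $r,s\geq1$. For each power $q>1$ of $p$ define an involution
$\sigma_q$ of $\Z$ by $\sigma_q(t)=2cq-t$ if there are integers $a,b,c$
with $a+b+c$ odd and
\[
|r-aq|+|s-bq|+|t-cq|<q,
\]
and by $\sigma_q(t)=t$ otherwise. Then the sizes of each indecomposable
summand of $L_r\otimes L_s$ form exactly one orbit of the group
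$\langle\sigma_p,\sigma_{p^2},\dots\rangle$.
\end{theorem}

The inequality in Theorem~\ref{two} is the one in Han's modular
formula~\cite{Han,Monsky}; what is new is that the associated
reflections give the decomposition over~$\Z_p$.

We note three consequences. First, two direct sums of tensor products
of Jordan blocks are conjugate over~$\Z_p$ if and only if the
corresponding polynomials are equal. In the example above they are
$(\chi_1+1)^2$ and $\chi_0^2\chi_1+1$. Second, $\cR$ is a domain, so a
nonzero common tensor factor can be cancelled. This is false
modulo~$p$. Third, by Theorem~\ref{forms}(a), when $p\nmid\mu$ the
multiplicity of $V_\mu$ in $V_{r_1}\otimes\cdots\otimes V_{r_d}$ equals
that of $L_\mu$ over~$\Z_p$, and so is at most that of $J_\mu$ in
characteristic~$0$. The case $d=2$ gives McFall's conjecture that
repeated parts of $\lambda(r,s,p)$ are divisible by~$p$, first proved
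in \cite[Theorem~4]{GPX}. Our proofs use none of the known modular
decompositions. We do not treat conjugacy over~$\Z$.

The paper is arranged as follows. Section~\ref{sec2} constructs a
tensor functor to representations of a product of copies of~$\SL_2$,
one for each base-$p$ digit. Section~\ref{sec3} introduces a small
commutative algebra which lets us pass back from representations to
lattices. These two tools are combined in Section~\ref{sec4} to prove
Theorems~\ref{ring}, \ref{main} and~\ref{forms}. Section~\ref{sec5}
contains the proof of Theorem~\ref{two} and some examples.

\section{The Digit Functor}\label{sec2}

We first make the familiar change from a unipotent to a nilpotent
operator. Identify $L_{r_1}\otimes\cdots\otimes L_{r_d}$ with
$\Z_p[x_1,\dots,x_d]/(x_1^{r_1},\dots,x_d^{r_d})$, so that $g$ is
multiplication by $\prod_i(1+x_i)$. The ring automorphism
$x_i\mapsto x_i\prod_{h<i}(1+x_h)$ carries $\ell=x_1+\cdots+x_d$ to
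$g-1$. We may therefore study~$\ell$.

Write $e_{ij}$ for the monomial $x^i\in L_r$, where $i+j=r-1$, and give
it degree $i-j$. Call a finite direct sum of products
$L_{r_1}\otimes\cdots\otimes L_{r_d}$ a \emph{standard module}. Let
$\cT$ be the category of graded direct summands of standard modules,
with the $\Z_p[\ell]$-linear maps of degree~$0$ as morphisms. On a
tensor product $\ell$ acts as $\ell\otimes1+1\otimes\ell$. Let $\cT_n$
be the full subcategory obtained by requiring every $r_i\leq p^n$. We
write $R(\cT)$ and $R(\cT_n)$ for the representation rings of these
categories. Until the end of the proof of Proposition~\ref{ind}, all
classes, including the~$\chi_k$, are taken in~$R(\cT)$.

The pairing $\langle e_{ij},e_{i'j'}\rangle=(-1)^i\delta_{ij'}$ is a
morphism $L_r\otimes L_r\to L_1$ which identifies $L_r$ with its dual.
Identifying $e_{ij}$ with $u^iv^j/j!$ makes $\Q_p\otimes L_r$ the
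$\SL_2(\Q_p)$-module of binary forms of degree $r-1$. Then
$\ell=u\,\partial/\partial v$, and degrees are weights.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] Morphisms in $\cT$ commute with $\SL_2(\Q_p)$.
\item[(b)] Letting $g$ act as $1+\ell$ gives a bijection from the
isomorphism classes of indecomposables in $\cT$ to those of the
indecomposable lattices in~$\cR$.
\item[(c)] If $q=p^n$, $0\leq a<p$ and $1\leq b\leq q$, then
$1\mapsto1$ defines a split injection
$L_{aq+b}\to L_b\otimes L_{q+1}^{\otimes a}$ in~$\cT$.
\end{itemize}
\end{lemma}

\begin{proof}
In a finite dimensional $\mathfrak{sl}_2(\Q_p)$-module, a weight vector
killed by $\ell$ has nonnegative weight, and it is invariant if its
weight is~$0$. Applied to spaces of linear maps, this proves~(a). It
also shows that an ungraded $\Z_p[\ell]$-linear map has no component of
negative degree. Taking the component of degree~$0$ therefore respects
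composition, and on endomorphism rings it has nilpotent kernel. So
forgetting the grading affects neither indecomposability nor
isomorphism, and (b) follows from the Krull--Schmidt theorem.

For (c) put $r=aq+b$. In the product we have $\ell^r=0$, while
$\ell^{r-1}$ is the top monomial times $(r-1)!/((b-1)!\,q!^a)$. This
number is a unit by Kummer's theorem. Hence the pairing on the product
pulls back to a unit multiple of the pairing on~$L_r$, and the map
splits.
\end{proof}

Let $\nu$ be the $p$-adic valuation, and let $i_0,i_1,\dots$ denote the
base-$p$ digits of an integer $i\geq0$. Besides Kummer's theorem on
carries, we need the formulas of Legendre and Anton
(see~\cite{Granville}):
\begin{equation}\label{anton}
(p-1)\nu(i!)=i-\sum_k i_k,\qquad
\frac{i!}{(-p)^{\nu(i!)}}\equiv\prod_k i_k!\pmod p.
\end{equation}

For $k\geq0$ let $G_k$ be a copy of the algebraic group $\SL_2$
over~$\F_p$, acting on $\F_p[u_k,v_k]/(u_k^p,v_k^p)$, and put
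$G=G_0\times G_1\times\cdots$. Only finitely many factors will act
nontrivially on any module. Let $\Psi L_r$ be the space $L_r/pL_r$,
with $e_{ij}$ identified with
\[
\prod_k u_k^{i_k}v_k^{j_k}/j_k!.
\]
Thus $\Psi L_r$ is the sum of the multihomogeneous components of
degrees $(d_0,d_1,\dots)$ with $\sum d_kp^k=r-1$, and so it is a
$G$-module. The same bookkeeping by carries describes the composition
factors of symmetric powers~\cite{Doty}. By taking tensor products and
sums we obtain a $G$-module $\Psi M$, with underlying space $M/pM$, for
each standard module~$M$.

Define the \emph{height} of $e_{ij}$ to be
$h(e_{ij})=\nu(i!)-\nu(j!)$, and let heights add in tensor products.
If $f$ is a morphism of standard modules, let $\Psi f$ be the matrix
obtained from $f$ by reducing modulo~$p$ and keeping only the entries
between monomials of equal height.

\begin{proposition}\label{psi}
Let $f\colon M\to M'$ be a morphism of standard modules. Then the
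reduction of $f$ modulo~$p$ does not lower heights, and
$\Psi f\colon\Psi M\to\Psi M'$ is a homomorphism of $G$-modules.
\end{proposition}

\begin{proof}
Adjoin an element $\varpi$ with $\varpi^2=-p$, and replace each
monomial $e$ by $b=\varpi^{-h(e)}e$. We identify the reduction
modulo~$\varpi$ of the span of the new basis with~$\Psi M$. The element
$w\colon(u,v)\mapsto(v,-u)$ of $\SL_2$ acts on $\Q_p(\varpi)\otimes L_r$ by
\[
wb_{ij}=(-1)^j(-p)^{-h(e_{ij})}\frac{i!}{j!}\,b_{ji}.
\]
By~\eqref{anton} the coefficient is a unit, congruent to
$\prod_k(-1)^{j_k}i_k!/j_k!$. So $w$ is integral in the new basis, and
it reduces to $(w,w,\dots)\in G$. Next, for $0\leq a\leq j$ we have
\begin{equation}\label{carry}
h(e_{i+a,j-a})-h(e_{ij})=2\nu(a!)+c,\quad\text{where}\quad
c=\nu\binom{i+a}{a}+\nu\binom{j}{a}.
\end{equation}
Hence $\ell^a/a!$ sends $b_{ij}$ to
$\varpi^c(-p)^{\nu(a!)}b_{i+a,j-a}/a!$. The coefficient is integral. It
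vanishes modulo~$\varpi$ unless both additions $i+a$ and $(j-a)+a$ are
free of carries, and then it is congruent to $1/\prod_ka_k!$. Therefore
$\sum_ay^a\ell^a/a!$ reduces to the element $g(y)\in G$ given by
$v_k\mapsto v_k+y^{p^k}u_k$ for all~$k$. Both $w$ and
$\sum_ay^a\ell^a/a!$ act diagonally on tensor products, so these
descriptions hold on every standard module.

In the new bases, an entry of $f$ from height $h$ to height $h'$ has
valuation at least $(h'-h)/2$. Now $f$ commutes with~$w$, which
permutes the new basis up to units and changes the sign of heights. So
the valuation is also at least $(h-h')/2$. If $h'<h$, then the original
entry has valuation at least $h-h'$, which proves the first assertion.
We also see that $f$ is integral in the new bases and reduces
to~$\Psi f$. Hence $\Psi f$ commutes with $(w,w,\dots)$ and with $g(y)$
for all $y\in\overline{\F}_p$.

The map $\Psi f$ preserves both degree and height. By~\eqref{anton} it
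preserves the grading in which $e_{ij}$ has degree $\sum_k(i_k-j_k)$,
so it commutes with the diagonally embedded torus of~$G$. Conjugating
$g(y)$ by this torus, we find that $\Psi f$ commutes with
$v_k\mapsto v_k+ty^{p^k}u_k$ for all $t,y\in\overline{\F}_p$. The
vectors $(y,y^p,\dots,y^{p^n})$ span $\overline{\F}_p^{\,n+1}$ for
every~$n$. So $\Psi f$ commutes with the root subgroup of each $G_k$
separately. These subgroups and their conjugates by $(w,w,\dots)$
generate the groups~$G_k$.
\end{proof}

It follows that $X/pX$ is filtered by height for each $X\in\cT$, and
that the associated graded space $\Psi X$ is a $G$-module. Moreover
$\Psi$ is a functor respecting sums, tensor products and the
interchange of tensor factors. Call a map \emph{liftable} if it has the
form~$\Psi f$. An endomorphism killed by $\Psi$ is nilpotent
modulo~$p$, so the kernel of $\Psi$ on an endomorphism ring lies in the
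radical. Hence liftable idempotents lift to idempotents. Similarly, if
liftable maps $\Psi X\to\Psi X'\to\Psi X$ compose to the identity, then
$X$ is a summand of~$X'$.

Let $\zeta_k$ be the character of the natural $G_k$-module. The
character of $\Psi L_r$ is a polynomial $P_r(\zeta_0,\zeta_1,\dots)$,
with $P_0=0$ and $P_1=1$. For $q=p^n$, $0\leq a<p$ and $0\leq b\leq q$
we have
\begin{equation}\label{P}
P_{aq+b}=[a+1](\zeta_n)\,P_b+[a](\zeta_n)\,P_{q-b}.
\end{equation}
To see this we may assume $b\geq1$. If $\sum d_kp^k=aq+b-1$ with
$0\leq d_k\leq2p-2$, then $d_n$ is $a$ or $a-1$. The first case gives
the first term. In the second case, replacing $d_k$ by $2p-2-d_k$ for
each $k<n$ preserves the character and changes $\sum_{k<n}d_kp^k$ to
$q-b-1$. By~\eqref{P}, the homomorphism taking $X$ to the character of
$\Psi X$ sends $\chi_n$ to~$\zeta_n$. In particular, \emph{the $\chi_n$
are algebraically independent}.

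The functor $\Psi$ does not preserve indecomposability, because it
forgets the carries. It will be enough to remember single carries. On
$M/pM$ we have $\ell^{p^k}=\sum_ix_i^{p^k}$. Sorting the entries of this
operator by the number $c$ in~\eqref{carry}, write
\[
\ell^{p^k}=E_k+Q_k+Q_k'+\cdots,
\]
where the terms shown correspond to $c=0,1,2$. Then $E_k$ is the
element $u_k\,\partial/\partial v_k$ of the Lie algebra of~$G_k$, and
$Q_k$ raises the $G_{k+1}$-weight by~$1$. Call a $G$-homomorphism
$f\colon\Psi M\to\Psi M'$ \emph{$k$-compatible} if
\[
fQ_k-Q_kf=E_k\gamma-\gamma E_k\quad\text{for some linear map $\gamma$.}
\]
Sums, composites and tensor products of $k$-compatible maps are
$k$-compatible. A liftable map is $k$-compatible for every~$k$, as one
sees by comparing the terms that raise height by $2\nu(p^k!)+1$ in
$f\ell^{p^k}=\ell^{p^k}f$. A map between direct summands is called
$k$-compatible if its extension by zero is.

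\begin{lemma}\label{link}
Let $e$ be a $k$-compatible idempotent on $\Psi M$, and suppose that
the $G_{k+1}$-weights of its image all have the same parity. Then on
this image
\[
E_{k+1}=\sum_{a+b=p-1}E_k^a\,\gamma\,E_k^b
\quad\text{for some linear map $\gamma$.}
\]
\end{lemma}

\begin{proof}
Write $E=E_k$, $Q=Q_k$ and $t(\gamma)=\sum_{a+b=p-1}E^a\gamma E^b$. We
have $2\nu(p^{k+1}!)=2p\,\nu(p^k!)+2$. So sorting
$(\ell^{p^k})^p=\ell^{p^{k+1}}$ by height gives
\[
t(Q)=0,\qquad E_{k+1}=t(Q_k')+\sum_{a+b+c=p-2}E^aQE^bQE^c.
\]
The parity assumption gives $eQe=0$. Multiplying the compatibility
equation on the left by~$e$, we get $eQ=E\delta-\delta E$ for
some~$\delta$. Hence
\begin{align*}
e\sum_{a+b+c=p-2}E^aQE^bQE^c
&=\sum_{c=0}^{p-1}(E^{p-1-c}\delta-\delta E^{p-1-c})QE^c\\
&=t(\delta Q)-\delta\,t(Q)=t(\delta Q).
\end{align*}
We may therefore take $\gamma=e(Q_k'+\delta Q)e$.
\end{proof}

Call $X\in\cT_n$ \emph{$n$-free} if $n=0$, or if every Jordan block of
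$E_{n-1}$ on $\Psi X$ has size~$p$. The $n$-free objects are closed
under summands and under tensoring with~$\cT_n$, so they span an ideal
$I_n$ of~$R(\cT_n)$. We claim that
\begin{equation}\label{free}
\text{if $X$ is $n$-free, then $X/pX$ is a sum of copies of $V_{p^n}$.}
\end{equation}
This is clear for $n=0$. For $n\geq1$ we have $\ell^{p^n}=0$ on $X/pX$,
and the rank of $(\ell^{p^{n-1}})^{p-1}$ is at least that of its
leading term $E_{n-1}^{p-1}$. So all blocks of $\ell^{p^{n-1}}$ have
size~$p$, and all blocks of $\ell$ have size~$p^n$.

We end this section with the facts about $\SL_2$ that we need. For (a)
and (b) see~\cite{Donkin} and \cite[Chapter~II.E]{Jantzen}. Part~(c) is
the first fundamental theorem of invariant theory~\cite{DP}.

\begin{proposition}\label{tilt}
Let $U$ be the natural module of $\SL_2$ over $\F_p$, with
character~$\zeta$.
\begin{itemize}
\item[(a)] The indecomposable summands of the tensor powers of $U$ are
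the tilting modules $T(j)$, $j\geq0$. Here $T(j)$ is the summand of
$U^{\otimes j}$ containing the weight~$j$. It is absolutely
indecomposable, with character $\tau_j(\zeta)$.
\item[(b)] On $T(j)$, the operator $u\,\partial/\partial v$ has a single
Jordan block if $j<p$, and has only blocks of size~$p$ if $j\geq p-1$.
\item[(c)] The homomorphisms between tensor powers of $U$ are generated
by permutations, the invariant pairing and its dual. The endomorphisms
of $U^{\otimes j}$ are spanned by permutations.
\end{itemize}
\end{proposition}

\section{The Algebra \texorpdfstring{$L_1\oplus L_{2q-1}$}{}}\label{sec3}

In this section $n\geq1$ and $q=p^n$, all objects lie in~$\cT_{n+1}$,
and `weight' means $G_n$-weight. Put
\[
\Omega=L_{q-1},\qquad K=L_{q+1},\qquad D=L_{2q-1},\qquad
\chi=\chi_n=K-\Omega.
\]
The middle monomial $\eta=x^{q-1}$ of $\Psi D$ is $G$-invariant, and
$\langle\eta,\eta\rangle=1$ in~$\F_p$. The other monomials have weight
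$\pm1$, and they span a $G$-submodule~$D'$. Let
$A=\Psi(L_1\oplus D)=\F_p1\oplus\F_p\eta\oplus D'$, and put
$\xi=1-\eta$. We shall twice use the congruence
\begin{equation}\label{ad}
(\ad\ell)^{q-1}\gamma\equiv\sum_{i+j=q-1}\ell^i\gamma\,\ell^j\pmod p.
\end{equation}

\begin{lemma}\label{alg}
There is a liftable map $A\otimes A\to A$ making $A$ a commutative and
associative local algebra with identity~$1$. Its maximal ideal is
$\fm=\F_p\xi\oplus D'$, and $\xi^2=0$.
\end{lemma}

\begin{proof}
Define $\gamma\in\End_{\Q_p}(\Q_p\otimes D)$ by $\gamma(x^i)=0$ for
$i<q-1$, and
\[
\gamma(x^{q-1+a})=c_ax^a\quad\text{for $0\leq a<q$, where}\quad
c_a=\prod_{l=1}^a\frac{(q-1+l)(q-l)}{l\,(2q-1-l)}.
\]
The operator $v\,\partial/\partial u$ sends $x^i$ to
$i(2q-1-i)x^{i-1}$, so $\gamma$ is a multiple of its $(q-1)$th power.
Thus $\gamma$ is a lowest weight vector of degree $2-2q$, and
$(\ad\ell)^{2q-1}\gamma=0$. We have $c_0=c_{q-1}=1$, and
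$\nu(c_a)=n-\nu(a)-\nu(a+1)>0$ for $0<a<q-1$. So $\gamma$ is integral,
and
\[
\phi(x^i\otimes z)=\bigl((\ad\ell)^i\gamma\bigr)z
\]
defines a morphism $\phi\colon D\otimes D\to D$. Modulo~$p$, the map
$\gamma$ sends $x^{q-1}$ to~$1$ and $x^{2q-2}$ to~$x^{q-1}$, and kills
the other monomials. By~\eqref{ad}, $\Psi\phi(\eta\otimes\eta)=2\eta$
and $\Psi\phi(\eta\otimes z)=z$ for $z\in D'$.

The $\SL_2$-invariant trilinear forms on $\Q_p\otimes D$ make up a
line, on which a transposition of the arguments acts by $(-1)^{q-1}$.
Hence the form $\langle\Psi\phi(z\otimes z'),z''\rangle$ is symmetric,
also when $p=2$. It vanishes on $D'\otimes D'\otimes D'$, where all
weights are odd. It follows that $\Psi\phi(z\otimes\eta)=z$ and
$\Psi\phi(z\otimes z')=\langle z,z'\rangle\eta$ for $z,z'\in D'$.

Now take $1$ as identity, and put
$zz'=\Psi\phi(z\otimes z')-\langle z,z'\rangle1$ for $z,z'\in\Psi D$.
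This product is liftable. It satisfies $\xi^2=0$, $\xi D'=D'\xi=0$ and
$zz'=-\langle z,z'\rangle\xi$ for $z,z'\in D'$. As the pairing on $D$
is symmetric, the lemma follows.
\end{proof}

We use $A$ to enlarge the supply of maps. Consider the liftable
$A$-linear maps $A\otimes\Psi X\to A\otimes\Psi X'$. They are the
$A$-linear extensions of the liftable maps
$f\colon\Psi X\to A\otimes\Psi X'$, and they are closed under
composition and under tensor products over~$A$. Call their reductions
modulo~$\fm$ \emph{admissible}. Thus the admissible maps are the maps
$(\varepsilon\otimes1)f$, where
$\varepsilon=\langle1+\eta,-\rangle\colon A\to\F_p$ is the quotient
map. They are $G$-homomorphisms, and they include the liftable maps.
Let $\cD$ be the category whose objects are the images of admissible
idempotents and whose morphisms are the admissible maps. It has tensor
products and satisfies the Krull--Schmidt theorem. We write $X$ for the
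object $\Psi X$ of~$\cD$.

For $k<n$, multiplication by $x^{p^k}$ reaches the monomial $\eta$ with
$n-k$ carries. So $\varepsilon Q_k=0$ when $k\leq n-2$, and therefore
\begin{equation}\label{compat}
\text{admissible maps are $k$-compatible for all $k\leq n-2$.}
\end{equation}

Let $U\subseteq\Psi K$ be the span of $e_{0q}$ and $e_{q0}$. It is the
natural $G_n$-module, and the other monomials of $\Psi K$ have
weight~$0$.

\begin{lemma}\label{split}
In $\cD$ we have $K\cong\Omega\oplus U$ and
$D\cong L_1\oplus(\Omega\otimes U)$. Each tilting module $T(j)$ for
$G_n$ is an object of~$\cD$, and its class there is the image of
$\tau_j(\chi)$.
\end{lemma}

\begin{proof}
The map $\F_p\to\Psi D$ with image $\eta$ is admissible, since it
arises by applying $\varepsilon\otimes1$ to the dual of the pairing
on~$D$. So $D\cong L_1\oplus D'$ in~$\cD$. Let
$\iota\colon D\to\Omega\otimes K=\Z_p[x,y]/(x^{q-1},y^{q+1})$ be the
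split injection of Lemma~\ref{basic}(c). Then
\[
\Psi\iota(\eta)=\sum_{l=1}^{q-1}(-1)^lx^{q-1-l}y^l,
\]
because each monomial shown has height $\nu(l)-\nu(q-l)=0$. Contracting
this tensor with the pairing on $\Omega$, or with that on~$K$, gives
admissible maps $i\colon\Psi\Omega\to\Psi K$ and
$i'\colon\Psi K\to\Psi\Omega$. They satisfy $i(x^{l-1})=\pm y^l$ and
$i'(y^l)=\pm x^{l-1}$ for $0<l<q$, and $i'(U)=0$. Hence
$K\cong\Omega\oplus U$. Restricting $\Psi\iota$ and a retraction to the
odd weights shows that $D'$ is a summand of $\Omega\otimes U$ in~$\cD$,
and both have dimension $2q-2$. Finally, by Proposition~\ref{tilt}(c),
all $G_n$-homomorphisms between tensor powers of $U$ are admissible.
This gives the last assertion.
\end{proof}

The next two lemmas turn objects of $\cD$ into objects of~$\cT_{n+1}$.

\begin{lemma}\label{induce}
For each $j\geq0$ there is an object $C_j\in\cT_{n+1}$ with class
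$(1+D)\tau_j(\chi)$. Moreover there are morphisms
$K^{\otimes j}\to C_j\to K^{\otimes j}$ whose composite acts as the
scalar $j+1$ on the line of weight~$j$ in $\Psi K^{\otimes j}$.
\end{lemma}

\begin{proof}
Let $W$ be the image of an admissible idempotent on~$\Psi X$. Since
$\fm$ is nilpotent, this idempotent lifts to a liftable $A$-linear
idempotent on $A\otimes\Psi X$, and then to an idempotent on
$(L_1\oplus D)\otimes X$. Let $C(W)$ be the image of the latter.
Isomorphisms between images lift through both steps, so the isomorphism
class of $C(W)$ depends only on that of~$W$. We obtain an additive map
from the representation ring of $\cD$ to $R(\cT_{n+1})$, which sends
each $X\in\cT_{n+1}$ to $(1+D)X$. By Lemma~\ref{split}, the object
$C_j=C(T(j))$ has the stated class.

Choose liftable $A$-linear lifts $\tilde\imath,\tilde\imath'$ of the
maps $i,i'$ in the last proof. The Clebsch--Gordan rule over $\Q_p$
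shows that there is no nonzero morphism $\Omega\to D\otimes\Omega$, and
that $\Omega$ and $K$ have only scalar endomorphisms. Hence
$\tilde\imath'\tilde\imath$ is a nonzero scalar in~$\F_p$, which we may
take to be~$1$. Then $\pi=1-\tilde\imath\tilde\imath'$ is an idempotent
matrix over~$A$ of trace $(q+1)-(q-1)=2$, and it lifts the projection
onto~$U$.

Let $\rho\colon A\to\F_p$ be the projection with kernel $\Psi D$; it is
liftable. Applying $\rho$ to the entries of $\pi$ gives a liftable
endomorphism of~$\Psi K$, that is, a scalar. This scalar is~$2$, since
the trace is~$2$ and $q+1=1$ in~$\F_p$. Let $a\in A$ be the diagonal
entry of $\pi$ at $e_{q0}$. It has weight~$0$, so it lies in the span
of $1$ and~$\xi$. From $\varepsilon(a)=1$ and $\rho(a)=2$ we get
$a=1+\xi$.

By Proposition~\ref{tilt} there is an idempotent $e\in\F_pS_j$ with
$eU^{\otimes j}=T(j)$, and it fixes $e_{q0}^{\otimes j}$. As $A$ is
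commutative, $\theta=\pi^{\otimes j}e$ is an idempotent matrix
over~$A$, and we may use it to construct~$C_j$. Applying $\rho$ to the
entries of $\theta$ gives an endomorphism of $\Psi K^{\otimes j}$ that
factors through $\Psi C_j$ by liftable maps. It multiplies
$e_{q0}^{\otimes j}$ by $\rho(a^j)=\rho(1+j\xi)=j+1$.
\end{proof}

\begin{lemma}\label{absorb}
Suppose that $Z\in\cT_n$ is $n$-free and has the same graded rank as
$L_q\otimes L_2$. If $N$ is a summand of $Z\otimes X$ for some
$X\in\cT_{n+1}$, then every admissible map to or from $\Psi N$ is
liftable.
\end{lemma}

\begin{proof}
By~\eqref{free}, $Z$ has a basis $\ell^ia,\ell^ib$ $(0\leq i<q)$, where
$a$ and $b$ have degrees $-q$ and $2-q$. By degrees, $\ell^qb=0$ and
$\ell^qa=c\,\ell^{q-1}b$ for some $c\in p\Z_p$. Let $\gamma$ send
$\ell^{q-1}a$ to~$a$ and $\ell^{q-1}b$ to~$b$, and kill the other basis
vectors. The map $(\ad\ell)^{2q-1}\gamma$ has degree~$2q$, so it can be
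nonzero only on~$a$. Its value there is
\[
\pm\binom{2q-1}{q}
\bigl(\ell^q\gamma\,\ell^{q-1}a-\ell^{q-1}\gamma\,\ell^qa\bigr)=0.
\]
Hence $x^i\otimes z\mapsto((\ad\ell)^i\gamma)z$ is a morphism
$f\colon D\otimes Z\to Z$. By~\eqref{ad} we have
$\Psi f(\eta\otimes z)=z$. Also $\Psi f$ kills $D'\otimes\Psi Z$,
because $\Psi Z$ has weight~$0$. Thus
$\varepsilon\otimes1\colon A\otimes\Psi Z\to\Psi Z$ is liftable, and
the same is then true with $N$ in place of~$Z$.

This proves that an admissible map $(\varepsilon\otimes1)f'$ with
target $\Psi N$ is liftable. By the self-duality of $L_1\oplus D$, the
map $\Psi N\to A\otimes\Psi N$, $z\mapsto(1+\eta)\otimes z$, is
liftable too. An admissible map $(\varepsilon\otimes1)f'$ with source
$\Psi N$ is the composite of this map, $1\otimes f'$, and the pairing
on~$A$. So it is also liftable.
\end{proof}

\section{Proofs of Theorems \ref{ring}, \ref{main} and \ref{forms}}\label{sec4}

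We begin with four observations about Notation~\ref{notn}. Here
$m\in\N^n$.
\begin{itemize}
\item[(B1)] The polynomial $B_{m,j}$ has degree $j$ in $\chi_n$, with
leading coefficient~$B_m$. So the $B_m$ form a basis of
$\Z[\chi_0,\dots,\chi_{n-1}]$.
\item[(B2)] If $B_m^*\neq0$, then $(B_{m^*},B^*_{m^*})=(B_m^*,B_m)$ for
some $m^*\in\N^n$. Inductively, $(m,j)^*=(m^*,p-1-j)$ if $B_m^*\neq0$
and $j\leq p-1$, while $(m,j)^*=(m,p-2-j)$ if $B_m^*=0$ and
$j\leq p-2$. In all other cases $B_{m,j}^*=0$.
\item[(B3)] If every $m_k<p$ and $r=1+\sum m_kp^k$, then $B_m$ and
$B_m^*$ are $P_r$ and $P_{p^n-r}$ evaluated at the~$\chi_k$. This
follows from~\eqref{P} by induction.
\item[(B4)] Write $x$ for the variable. If $p\nmid j+1$, then
$\alpha_j=\beta_{j+1}=\tau_j$ and $\alpha_{j+1}=x\tau_j-\beta_j$. If
$p\mid j+1$, then $\alpha_{j+1}=x\tau_j$ and $\beta_{j+1}=2\tau_j$.
\end{itemize}
There are direct sums of tilting modules, $W_j$ and $W_j'$, with
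characters $\alpha_j$ and~$\beta_j$. Indeed $W_0'=0$, and (B4) covers
all other cases except that of $\alpha_j$ with $p\mid j+1$. There
either $\alpha_j=\tau_{p-1}$, or $\alpha_j=[p]\{p\}\tau_a(\{p\})$. The
latter is a sum of terms $\tau_{p-1+pb}$, because $x\tau_a$ is a sum of
terms~$\tau_b$.

For $X\in\cT_n$, let $\End^{(n)}(X)$ be the algebra of
$G$-endomorphisms of $\Psi X$ that are $k$-compatible for all
$k\leq n-2$. It contains the liftable endomorphisms, so $X$ is
indecomposable whenever $\End^{(n)}(X)$ is local.

\begin{proposition}\label{ind}
Let $n\geq0$ and $q=p^n$.
\begin{itemize}
\item[(a)] For each $m\in\N^n$ there is an object $Y(m)\in\cT_n$ with
class~$B_m$. These are all the indecomposables of~$\cT_n$.
\item[(b)] The algebra $\End^{(n)}(Y(m))$ is local.
\item[(c)] The object $Y(m)$ is $n$-free if and only if $B_m^*=0$.
\item[(d)] We have $L_{q-1}B_m\equiv B_m^*\pmod{I_n}$.
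\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Note that (a)
gives $R(\cT_n)=\Z[\chi_0,\dots,\chi_{n-1}]$. Taking characters, we
deduce that
\begin{equation}\label{LP}
L_r=P_r(\chi_0,\dots,\chi_{n-1})\qquad\text{for $r\leq p^n$.}
\end{equation}

Assume the proposition up to~$n$. We prove it for $n+1$ in four steps,
using the notation of Section~\ref{sec3}. If $n=0$, we instead put
$\Omega=0$, $K=L_2$ and $U=\Psi K$, and let `admissible' mean
`liftable'. In that case $B_m^*=0$, so the arguments below that concern
$B_m^*\neq0$ are not needed. Unless we say otherwise, polynomials in
one variable are evaluated at $\chi=\chi_n$. When $B_m^*\neq0$,
parts (a), (c) and~(d) give
\begin{equation}\label{omega}
\Omega\otimes Y(m)\cong Y(m^*)\oplus N_m,\quad
\text{where $N_m$ is $n$-free.}
\end{equation}
The zero sequence $0\in\N^n$ has $B_0=1$ and $B_0^*=\Omega$, by (B3)
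and~\eqref{LP}. So for $n\geq1$ we have
$\Omega\otimes\Omega\cong L_1\oplus N'$, where $N'$ is $n$-free.

\textbf{Step 1.} \emph{Let $N\in\cT_n$ be $n$-free, and let $W$ be a
sum of tilting modules for $G_n$ with character $f(\zeta_n)$. There is
an object $N*W\in\cT_{n+1}$ with class $Nf(\chi)$, such that every
admissible map to or from it is liftable.}

Suppose first that $n\geq1$. Write $x=\chi_{n-1}$ and
$\omega=L_{q/p-1}$, and let $Z=Y(0,\dots,0,p)\in\cT_n$. Then $Z$ is
$n$-free, with class $(x+2\omega)\,[p](x)$. Graded ranks are computed
by substituting $z^{p^k}+z^{-p^k}$ for~$\chi_k$. As
$x+2\omega=L_{q/p+1}+L_{q/p-1}$, we find that $Z$ has the graded rank
of $L_q\otimes L_2$.

Every $n$-free indecomposable $Y(m',j)$, where $m'\in\N^{n-1}$, is a
summand of some $Z\otimes X$. If $j\geq p$, then (B1) shows that we can
take $X=Y(m',j-p)$. Otherwise $j=p-1$ and $B_{m'}^*=0$, and we have
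\[
Z\,B_{m',1}=B_{m',p+1}+2\omega B_{m'}\tau_p(x)+2B_{m',p-1}.
\]
The middle term is a combination of elements $B_{m'',p}$, because
$\omega B_{m'}\in I_{n-1}$. So we can take $X=Y(m',1)$.

By Lemma~\ref{absorb}, for all $X\in\cT_{n+1}$ the admissible maps to
or from a summand of $N\otimes X$ are liftable. This is trivially true
for $n=0$ as well. If $W$ is the image of any admissible idempotent $e$
on~$\Psi X$, then $1\otimes e$ is therefore liftable, and it defines a
summand $N*W$ of $N\otimes X$. For the same reason, the class of $N*W$
depends only on the class of $W$ in~$\cD$. It does so additively, and
$N*X=N\otimes X$. The formula for the class now follows from the last
part of Lemma~\ref{split}, or from Proposition~\ref{tilt} if $n=0$.

In particular, if $N*W$ is a summand of $X\in\cT_{n+1}$ in~$\cD$, then
it is a summand in~$\cT$. For $n\geq1$, Lemma~\ref{split} gives
$\Omega\otimes K\cong D\oplus N'$ in~$\cD$. So the complement of $D$ in
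$\Omega\otimes K$ given by Lemma~\ref{basic}(c) is isomorphic to $N'$,
first in $\cD$ and then in~$\cT$. Hence
$D=\Omega(\chi+\Omega)-(\Omega^2-1)$, that is,
\begin{equation}\label{D}
1+D=2+\Omega\chi.
\end{equation}

\textbf{Step 2.} \emph{An object $X\in\cT_{n+1}$ with class $B_{m,j}$
satisfies \textup{(b)} and \textup{(c)} for $n+1$.}

Write $Y=Y(m)$, and write $Y^*=Y(m^*)$ if $B_m^*\neq0$. By the
Krull--Schmidt theorem in~$\cD$,
\begin{equation}\label{shape}
X\cong\begin{cases}
Y\otimes T(j)&\text{if $B_m^*=0$,}\\
(Y\otimes W_j)\oplus(Y^*\otimes W_j')&\text{if $B_m^*\neq0$.}
\end{cases}
\end{equation}
By Proposition~\ref{tilt}(b), $X$ is $(n+1)$-free exactly when
$j\geq p-1$ in the first case, and $j\geq p$ in the second. With (B2)
this proves~(c).

Let $k\leq n-2$. In $K$, multiplication by $x^{p^k}$ leaves $e_{0q}$,
or reaches $e_{q0}$, with $n-k\geq2$ carries. So $U$ is a direct
summand of $\Psi K$ for $E_k$ and~$Q_k$, and both act on it as zero.
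Now let $W$ be a sum of tilting modules for~$G_n$. A $G$-endomorphism
of $\Psi Y\otimes W$ has the form $\sum f_i\otimes g_i$, where the
$g_i$ form a basis of $\End_{G_n}(W)$. Comparing coefficients of
the~$g_i$ shows that it is $k$-compatible if and only if every $f_i$
is. So the endomorphisms that are $k$-compatible for all $k\leq n-2$
form the algebra
\begin{equation}\label{end}
\End^{(n)}(Y)\otimes\End_{G_n}(W).
\end{equation}
This is local when $W$ is indecomposable. For general $W$, the image of
an idempotent in~\eqref{end} is therefore isomorphic to
$\Psi Y\otimes W''$ for some summand $W''$ of~$W$. The same applies
to~$Y^*$. By~\eqref{compat} we may transport these statements
along~\eqref{shape}. This proves (b) when $B_m^*=0$ or $j=0$.

Suppose that $B_m^*\neq0$ and $j\geq1$, and let $e$ be an idempotent in
$\End^{(n+1)}(X)$. The $G_n$-weights of the two terms in~\eqref{shape}
have opposite parity, so $e$ preserves each term. By (B4), one of
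$W_j,W_j'$ is indecomposable while the other has no summand $T(0)$: the
former is $W_j'$ if $p\nmid j$, and $W_j$ if $p\mid j$. Replacing $e$
by $1-e$ if necessary, we may assume that $e$ vanishes on the term
containing the former. Then the image of $e$ is isomorphic to
$\Psi Y'\otimes W''$, where $Y'$ is $Y$ or~$Y^*$, and $W''$ has no
summand~$T(0)$.

If $W''\neq0$, then $E_n$ has a nonzero matrix entry on~$W''$. Apply
Lemma~\ref{link} with $k=n-1$, and take this entry. We obtain
$1=\sum_{a+b=p-1}E_{n-1}^a\gamma E_{n-1}^b$ on~$\Psi Y'$, for
some~$\gamma$. So the kernel of $E_{n-1}$ lies in the image of
$E_{n-1}^{p-1}$, and $Y'$ is $n$-free. This contradicts (c) and~(B2).
Hence $e=0$, and (b) is proved.

\textbf{Step 3.} \emph{For all $m\in\N^n$ and $j\geq0$ there is an
object $Y(m,j)\in\cT_{n+1}$ with class $B_{m,j}$.}

If $B_m^*=0$, take $Y(m)*T(j)$. For the other $m$ we use induction
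on~$j$, starting from $Y(m,0)=Y(m)$. Suppose that all $Y(m,i)$ with
$i\leq j$ exist. They are indecomposable by Step~2. Put $X=Y(0,j)$,
which has class $\alpha_j+\Omega\beta_j$. We first find an object $X'$
with class $\Omega\alpha_{j+1}+\beta_{j+1}$.

By Lemma~\ref{induce} and~\eqref{D}, the object $C_j$ has class
$(2+\Omega\chi)\tau_j$. If $p\mid j+1$, then (B4) allows us to take
$X'=C_j$. Suppose that $p\nmid j+1$. The class of $K^{\otimes j}$ is
monic of degree $j$ in~$\chi$. By (B1) and the Krull--Schmidt theorem,
$K^{\otimes j}$ is the direct sum of $X$ and objects $Y(m,i)$ with
$i<j$. So the line of $G_n$-weight $j$ lies in~$\Psi X$.
Lemma~\ref{induce} now gives morphisms $X\to C_j\to X$ whose composite
is nonzero on this line. As $X$ is indecomposable, the composite is an
automorphism. Thus $C_j\cong X\oplus X'$, and by (B4) the class of $X'$
is
\[
(2+\Omega\chi)\tau_j-\tau_j-\Omega\beta_j=\Omega\alpha_{j+1}+\beta_{j+1}.
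\]

The object $\Omega\otimes X'$ has class
$\alpha_{j+1}+\Omega\beta_{j+1}+N'\alpha_{j+1}$. Each of the three
terms is the class of an object of~$\cD$. So $N'*W_{j+1}$ is a summand
in~$\cD$, and hence in $\cT$ by Step~1. Let $Y(0,j+1)$ be its
complement. Similarly, by~\eqref{omega}, the object
$Y(m)\otimes Y(0,j+1)$ has class $B_{m,j+1}+N_m\beta_{j+1}$. It
therefore has $N_m*W'_{j+1}$ as a summand, and we let $Y(m,j+1)$ be the
complement.

\textbf{Step 4.} \emph{Parts \textup{(a)} and \textup{(d)} hold for $n+1$.}

By Lemma~\ref{basic}(c), every indecomposable of $\cT_{n+1}$ is a
summand of some $Y(m)\otimes K^{\otimes j}$. The class of this product
lies in $\Z[\chi_0,\dots,\chi_n]$. By (B1) it is an integer combination
of the indecomposables found in Step~3, so the product has no other
summands. This proves~(a).

Part (d) is immediate from (c) if $j\geq p$, so let $j<p$. The ideal
$I_{n+1}$ contains $[p]I_n$ and $B_{0,p}=[p]\cdot(\chi+2\Omega)$. By
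\eqref{P} and \eqref{LP} for $n+1$, we have
$L_{pq-1}=[p]\Omega+[p-1]$. Write $B=B_m$ and $B^*=B_m^*$, so that
$B_{m,j}=[j+1]B+[j]B^*$. The identity $[p-1][i+1]=[p][i]+[p-1-i]$ gives
\[
L_{pq-1}B_{m,j}=B^*_{m,j}
 +[p]\cdot\bigl([j+1]\Omega B+[j]\Omega B^*+[j]B+[j-1]B^*\bigr).
\]
We have $\Omega B\equiv B^*$ and $\Omega B^*\equiv B$ modulo~$I_n$,
whether or not $B^*$ is zero. So the expression in large parentheses is
congruent to $[j]\cdot B^*\cdot(\chi+2\Omega)$ modulo $I_n[\chi]$. Its
product with $[p]$ thus lies in $I_{n+1}$, which completes the
induction.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{ring}} and~\textup{\ref{main}}]
By Proposition~\ref{ind}, $R(\cT)$ is the polynomial ring in
the~$\chi_k$, and the classes of its indecomposables are the~$B_m$.
Formula~\eqref{rec} holds in $R(\cT)$ by \eqref{P} and~\eqref{LP}.
Lemma~\ref{basic}(b) gives an additive bijection $R(\cT)\to\cR$ which
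preserves indecomposables. It takes each product
$L_{r_1}\otimes\cdots\otimes L_{r_d}$ to the product of the same name.
These products span $R(\cT)$, so the bijection is a ring isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{forms}}]
By (B2), a finite sequence ending in $0$ has $B^*\neq0$. So $\kappa$
exists, and $m_k<p$ for all $k\geq\kappa$. Put
$m'=(m_0,\dots,m_{\kappa-1})$. Appending an entry smaller than $p$
changes the pair $(B,B^*)$ linearly. Hence $B_m=fB_{m'}$, where the
polynomial $f$ depends only on $\kappa$ and
$m_\kappa,m_{\kappa+1},\dots$. Replacing $m'$ by $(p-1,\dots,p-1)$ and
using (B3), we get $L_\mu=fL_{p^\kappa}$. By~\eqref{free}, $B_{m'}$
reduces modulo $p$ to $dV_{p^\kappa}$ for some~$d$. Reduction is a ring
homomorphism, so $B_m$ reduces to~$dV_\mu$. If $p\nmid\mu$, then
$\kappa=0$ and $B_m=L_\mu$. This proves~(a).

The substitution in (b) computes the graded rank of~$Y(m)$, which is
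the character of the $\SL_2(\Q_p)$-module $\Q_p\otimes Y(m)$. Each
Jordan block of size $t$ contributes $(z^t-z^{-t})/(z-z^{-1})$ to it.
\end{proof}

\section{Results for two factors}\label{sec5}

For two factors, formula~\eqref{rec} yields an integral version of
Renaud's recursion \cite[Theorem~2]{Renaud}. We shall follow the sizes
of the summands through this recursion. Write
$S=\{|r-s|+1,|r-s|+3,\dots,r+s-1\}$ for the set of sizes of
$L_r\otimes L_s$; each of them occurs once.

\begin{proof}[Proof of Theorem~\textup{\ref{two}}]
Call $(aq,bq,cq)$ an \emph{odd $q$-point} if $a,b,c$ are integers with
odd sum. Distinct odd $q$-points are at taxicab distance at least~$2q$,
so $\sigma_q$ is a well defined involution. Suppose that $r,s\leq q$
and $t\in S$. The inequalities $|r-s|<t<r+s$ show that $(q,q,q)$ is the
only odd $q$-point that can be at distance less than $q$ from
$(r,s,t)$, and that this happens exactly when $2q-t\in S$. Thus
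\begin{equation}\label{top}
\sigma_q(t)=2q-t\ \text{ if $2q-t\in S$,}\qquad
\sigma_q(t)=t\ \text{ otherwise.}
\end{equation}
In particular $\sigma_{q'}$ fixes $S$ pointwise for all $q'>q$. It
therefore suffices to prove the following, for $r,s\leq q=p^n$ and each
indecomposable summand $Y=Y(m)$ of $L_r\otimes L_s$, where $m\in\N^n$.
\begin{itemize}
\item[(i)] The sizes of $Y$ form an orbit of
$\langle\sigma_p,\dots,\sigma_q\rangle$.
\item[(ii)] If $Y$ is $n$-free, its sizes are symmetric about~$q$.
Otherwise the sizes of $Y^*=Y(m^*)$ are the numbers $q-t$, where $t$
runs over the sizes of~$Y$.
\end{itemize}
This is trivial for $n=0$. Assume it for $n$, and write $r=aq+b$ and
$s=a'q+b'$ with $0\leq a,a'<p$ and $1\leq b,b'\leq q$. Evaluating each
$[j]$ at $\chi_n$, we obtain from~\eqref{rec} that
\begin{multline*}
L_rL_s=[a+1][a'+1]L_bL_{b'}+[a+1][a']L_bL_{q-b'}\\
+[a][a'+1]L_{q-b}L_{b'}+[a][a']L_{q-b}L_{q-b'}.
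\end{multline*}
Let $X$ be the sum of those indecomposable summands of
$L_b\otimes L_{b'}$ that are not $n$-free. By (B3) and
Proposition~\ref{ind}(d), the corresponding parts of the four products
above are $X,X^*,X^*,X$. Now expand using
$[i][i']=[i+i'-1]+[i+i'-3]+\cdots+[|i-i'|+1]$ for $i,i'\geq1$. This
writes $L_rL_s$ as a sum of terms of two kinds.
\begin{itemize}
\item[(1)] Terms $[c]Y$, where $1\leq c<2p$ and $Y$ is an $n$-free
indecomposable summand of one of the four products.
\item[(2)] Terms $[j+1]Y+[j]Y^*$, where $|a-a'|\leq j\leq a+a'$ and $Y$
is indecomposable and not $n$-free. Here $Y$ is a summand of
$L_b\otimes L_{b'}$ if $a+a'+j$ is even, and of $L_b\otimes L_{q-b'}$
if it is odd.
\end{itemize}
Compute graded ranks using (ii). The sizes contributed by a term are
$(c-1)q+t$ in case~(1) and $jq+t$ in case~(2), where $t$ runs over the
sizes of~$Y$.

Suppose that $Y$ comes from the product $L_{b_1}\otimes L_{b_2}$, and
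that its size $t$ contributes the size~$t'$. In both cases $(r,s,t')$
is the image of $(b_1,b_2,t)$ under a map
\[
(y_1,y_2,y_3)\mapsto(d_1q\pm y_1,\;d_2q\pm y_2,\;d_3q+y_3)
\quad\text{with $d_1+d_2+d_3$ even,}
\]
which is independent of~$t$. Here $d_1$ is $a$ or $a+1$, $d_2$ is $a'$
or $a'+1$, and $d_3$ is $c-1$ or~$j$. Such a map is an isometry
preserving the odd $q'$-points for every $q'$ dividing~$q$. By~(i), the
sizes of each term therefore form an orbit of
$\langle\sigma_p,\dots,\sigma_q\rangle$.

It remains to collect the terms into basis elements. A term with
$c\leq p$ or $j<p$ is already a basis element. Its sizes are symmetric
about $pq$ if $c=p$, and are smaller than $pq$ otherwise. A term with
$c>p$ or $j\geq p$ has all its sizes greater than~$pq$. For such a
term, with $Y=Y(m)$, Notation~\ref{notn} gives
\begin{align*}
B_{m,c-1}&=[c]Y+[2p-c]Y,\\
B_{m,j}&=\bigl([j+1]Y+[j]Y^*\bigr)+\bigl([2p-j]Y^*+[2p-1-j]Y\bigr).
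\end{align*}
In each line the second summand is a basis element, whose sizes are the
mirror images in $pq$ of those of the first. The coefficients of
$L_rL_s$ in the basis are nonnegative, so this mirror term must itself
occur in our sum. Thus the indecomposable summands arise by joining
each term lying above $pq$ to its mirror term. By~\eqref{top}, applied
to~$pq$, this proves (i) for $n+1$.

The $(n+1)$-free summands are the joined ones and those with $c=p$, and
their sizes are symmetric about~$pq$. On the others, the operation $*$
replaces $(Y,c)$ by $(Y,p-c)$ and $(Y,j)$ by $(Y^*,p-1-j)$, according
to~(B2). In both cases it replaces the set of sizes $t'$ by the set of
numbers $pq-t'$. This proves (ii) for $n+1$.
\end{proof}

We close with some examples for $p=2$. Here~\eqref{rec} gives
\[
L_2=\chi_0,\quad L_3=\chi_1+1,\quad L_4=\chi_0\chi_1,\quad
L_5=\chi_2+\chi_1+1,\quad L_6=\chi_0(\chi_2+1).
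\]
Then
$L_5L_6=\chi_0\chi_2(\chi_2+2)+\chi_0\chi_1\chi_2+\chi_0\chi_1+\chi_0$,
and so
\[
L_5\otimes L_6\cong Y(1,0,2)\oplus L_8\oplus L_4\oplus L_2.
\]
The first summand has sizes $10$ and~$6$, which are interchanged
by~$\sigma_8$, and it reduces to $2V_8$. Hence
$\lambda(5,6,2)=(8,8,8,4,2)$. By contrast, $L_4\otimes L_4=Y(2,2)$ is
indecomposable over~$\Z_2$, although it has four Jordan blocks over
both $\Q_2$ and~$\F_2$. For three factors, expanding $(\chi_1+1)^3$
gives
\[
L_3\otimes L_3\otimes L_3\cong Y(0,3)\oplus2Y(0,2)\oplus L_3,
\]
where $Y(0,3)$ has sizes $7$ and~$1$, and $Y(0,2)$ has sizes $5$
and~$3$. Both reduce to~$2V_4$.

\end{document}
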